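\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{A short construction of exotic Ricci limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $m\geqs n\geqs 3$, Li and Zhou found a Ricci limit space having both $\R^m$ and $\R^n$ as tangent cones at one point. More generally, they realized at one point the cones over finitely many given closed manifolds $M_j^{n_j}$ with $\Ric\geqs n_j-1\geqs1$. We give a short proof of both results. The warping functions are written in closed form, and the curvature is checked once, with no induction and no smoothing of corners. In the general result the dimension of the approximating manifolds drops from $\sum n_j+5$ to $\sum n_j+3$.
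\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Ricci limit space is a pointed measured Gromov--Hausdorff limit
\[
(Y_i,h_i,\nu_i,y_i)\stackrel{GH}{\longrightarrow}(X,d,\nu,x),\qquad
\Ric_{h_i}\geqs-\lambda,\qquad \nu_i=\frac{d\Vol_{h_i}}{\Vol(B_1(y_i))},
\]
of complete manifolds of a fixed dimension. (All manifolds in this paper are connected.) If the underlying pointed metric spaces converge, then so do the measures along a subsequence \cite{CC}, so we shall discuss only the metrics. Following Cheeger--Colding \cite{CC}, one distinguishes weakly and strongly regular points:
\begin{align*}
\mathcal{WR}_l(X)&=\{z\in X:\ \R^l \text{ is one of the tangent cones at } z\},\\
\mathcal{R}_l(X)&=\{z\in X:\ \R^l \text{ is the only tangent cone at } z\}.
\end{align*}
By Colding--Naber \cite{CN12}, exactly one of the sets $\mathcal R_l(X)$ has positive measure. Its index is called the rectifiable dimension of $X$.

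When $\Vol(B_1(y_i))$ stays away from zero, weakly regular points are strongly regular \cite{CC}, although the tangent cones at a singular point can vary a great deal \cite{CN13,Reiser}. Collapsing allows more. The Hausdorff dimension can exceed the rectifiable dimension, by Pan--Wei \cite{PW}, and a weakly regular point can fail to be strongly regular, by Menguy \cite{Menguy}. A recent preprint of Ren \cite{Ren} shows that all strongly regular points of $X$ have the same dimension. For weakly regular points, Li--Zhou \cite{LZ} proved that the dimension is not even determined by the point. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{thm-weak}
For all integers $m\geqs n\geqs2$, some pointed Gromov--Hausdorff limit $(X,d,x)$ of complete $(m+n+3)$-manifolds with $\Ric\geqs0$ satisfies
\[
x\in\mathcal{WR}_{m+1}(X)\cap\mathcal{WR}_{n+1}(X).
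\]
\end{theorem}

\begin{remark}\label{rem-dim}
As in \cite{LZ}, our space $X$ has rectifiable dimension $m+n+1$.
\end{remark}

The same argument covers general cones. We write $C(M,g)$ for the completion of $((0,\infty)\times M,\ dr^2+r^2g)$. The next statement is \cite[Theorem 1.2]{LZ} when $a=\sum n_j+5$.

\begin{theorem}\label{thm-cones}
For $1\leqs j\leqs N$, let $(M_j,g_j)$ be a closed manifold of dimension $n_j\geqs2$ with $\Ric_{g_j}\geqs(n_j-1)g_j$. Let $a\geqs\sum n_j+3$ be an integer. Then some pointed Gromov--Hausdorff limit $(X,d,x)$ of complete $a$-manifolds with $\Ric\geqs0$ has all of $C(M_1,g_1),\dots,C(M_N,g_N)$ among its tangent cones at $x$.
\end{theorem}

The geometric picture is that of Li--Zhou. One takes a multiply warped product with an auxiliary collapsing $\sphere^2$. At a sequence of scales, one factor opens up while the others have constant size, and between these scales the metric returns to a fixed thin cone. Their proof, the only earlier one we know, builds two models by seven successive modifications, each with its own smoothing and constants. It then glues rescaled copies inductively, readjusting the $\sphere^2$ at each stage.

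We instead write $\log(f_j/r)$, for each warping function $f_j$, as a constant plus a sum of explicit bumps in the variable $t=\log r$. The sphere is kept strictly concave at all the scales involved, by a single formula. At the $k$-th bump the curvature estimate then comes down to
\[
k^{-1}\ll k^{-2/3}\ll k^{-1/3}.
\]
The first quantity is the error made by the bump. The second is the radial curvature supplied by the sphere. The third is the angle defect of the open factor, which absorbs the cost of the sphere in the directions of that factor. The same sphere also closes the manifold at the origin, and this saves two dimensions in Theorem \ref{thm-cones}.

Two further ideas are borrowed. Paying for one warping function by the concavity of an $\sphere^2$ factor goes back at least to Nabonnand \cite{Nab}, and a collapsing sphere of radius $\delta r^\alpha$ is used in this way by Hupp--Naber--Wang \cite{HNW}. Letting a cone vary slowly in $\log r$, with an angle defect that decays more slowly still, is the method of Colding--Naber \cite[Lemma 2.1]{CN13}. The proof below does not rely on any result from these papers or from \cite{LZ}.

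\section{Multiply warped products}

Fix $(M_j,g_j)$, $1\leqs j\leqs N$, as in Theorem \ref{thm-cones}. Let $(M_0,g_0)$ be the unit round $\sphere^2$, so that $n_0=2$, and put $D=n_0+\dots+n_N$. For smooth positive functions $\varphi=(\varphi_0,\dots,\varphi_N)$ on $(0,\infty)$, consider the metric
\[
g_\varphi=dr^2+\sum_{j=0}^N\varphi_j(r)^2g_j
\qquad\text{on }(0,\infty)\times M_0\times\dots\times M_N .
\]
Throughout, $t=\log r$ and a dot denotes $d/dt$. We call $p_j=r\varphi_j'/\varphi_j$ the \emph{exponent} of $\varphi_j$, and set
\[
H=\sum_{j=0}^Nn_jp_j,\qquad Q(p)=p-p^2-\dot p .
\]

\begin{lemma}\label{lem-ricci}
The metric $g_\varphi$ has $\Ric\geqs0$ wherever the following quantities are all nonnegative:
\[
E=\sum_{j=0}^Nn_jQ(p_j),\qquad
E_j=(n_j-1)\frac{r^2}{\varphi_j^2}+p_j-\dot p_j-p_jH\quad(0\leqs j\leqs N).
\]
\end{lemma}

\begin{proof}
A level set $\Sigma$ of $r$ is a Riemannian product, and its shape operator $S$ is multiplication by $p_j/r$ on $TM_j$. Thus $S$ is parallel along $\Sigma$, and the Codazzi equation gives $\Ric(\partial_r,V)=0$ for $V\in T\Sigma$. The Riccati and Gauss equations give
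\[
\Ric(\partial_r,\partial_r)=-\tr(S'+S^2),\qquad
\Ric|_{T\Sigma}=\Ric_\Sigma-S'-(\tr S)S .
\]
Here $\tr S=H/r$, and on $TM_j$ we have $S'=(\dot p_j-p_j)/r^2$ and $\Ric_\Sigma\geqs(n_j-1)/\varphi_j^2$. So $\Ric$ is block diagonal, with $r^2\Ric(\partial_r,\partial_r)=E$ and $r^2\Ric\geqs E_j$ on $TM_j$.
\end{proof}

To take limits we allow the warping functions to vanish. Call $\varphi$ \emph{admissible} if each $\varphi_j$ is continuous, nonnegative and nondecreasing on $[0,\infty)$. The infimum of the $g_\varphi$-lengths of Lipschitz curves then defines a pseudodistance $d_\varphi$ on $[0,\infty)\times M_0\times\dots\times M_N$. Let $Z_\varphi$ be the associated metric space, based at a point $o$ with $r=0$ that is fixed once and for all. The set $\{r\leqs R\}$ is compact in $Z_\varphi$ and contains $B_R(o)$, so $Z_\varphi$ is proper. If $\varphi_i=r$ and the other $\varphi_j$ vanish, then $Z_\varphi=C(M_i,g_i)$.

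\begin{lemma}\label{lem-gh}
If admissible $\varphi^k$ converge to $\varphi$ locally uniformly on $[0,\infty)$, then $(Z_{\varphi^k},o)\to(Z_\varphi,o)$ in the pointed Gromov--Hausdorff sense.
\end{lemma}

\begin{proof}
It suffices to show that, for admissible $\varphi,\psi$ and pairs of points in $\{r\leqs R\}$,
\begin{equation}\label{eq-dist}
|d_\varphi-d_\psi|\leqs\sum_{j=0}^N\diam(M_j)\,\sup_{[0,R]}|\varphi_j-\psi_j| .
\end{equation}
Let $(r,\gamma_0,\dots,\gamma_N)$ be a curve joining two such points. Replace $r$ by $\min(r,R)$. Replace each $\gamma_j$ by a minimizing geodesic of $M_j$ with the same endpoints, traversed with speed $c_j|\gamma_j'|$ for a suitable constant $c_j\in[0,1]$. Neither change increases the $g_\varphi$-length. Now $\int|\gamma_j'|\leqs\diam(M_j)$, and the $g_\psi$-length exceeds the $g_\varphi$-length by at most $\sum_j\int|\varphi_j(r)-\psi_j(r)|\,|\gamma_j'|$. Taking the infimum over curves and exchanging $\varphi$ and $\psi$ gives \eqref{eq-dist}.
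\end{proof}

\section{Construction of the local models}

Our local models are two compactly supported functions, to be added to $\log(f_j/r)$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\Phi(\tau)=\int_{-\infty}^\tau\chi$, and note that $\Phi(0)\geqs1$. Below, $k$ is a positive integer, and the constants in $O(\cdot)$ depend only on $\chi$ and $D$.

\subsection{Model I: opening a factor}
Put
\[
v_k(\tau)=(D-k^{-1/3})\,\chi(2\tau/k).
\]
This function vanishes outside $[-k,k]$. It is at most $D-k^{-1/3}$, with equality on $[-k/2,k/2]$. Both $v_k'$ and $v_k''$ are $O(k^{-1})$.

\subsection{Model II: freezing a factor}
Put
\[
w_k(\tau)=k\,\Phi(\tau/k^2-4)-k\,\Phi(\tau/k).
\]
The second term makes the warping function constant for a time of order $k$. The first term makes up the loss slowly, over a time of order $k^2$.

\begin{lemma}\label{lem-w}
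The function $w_k$ vanishes outside $[-2k,6k^2]$ and satisfies
\[
w_k\leqs0,\qquad -1\leqs w_k'\leqs k^{-1},\qquad w_k''=O(k^{-1}).
\]
On $[-k,k]$ we have $w_k(\tau)=-k\Phi(0)-\tau$.
\end{lemma}

\begin{proof}
The function $\Phi(\tau/k)$ rises from $0$ to $\int\chi$ on $[-2k,2k]$. The function $\Phi(\tau/k^2-4)$ does the same on the later interval $[2k^2,6k^2]$. This gives the support and the sign. The rest follows from $w_k'(\tau)=k^{-1}\chi(\tau/k^2-4)-\chi(\tau/k)$.
\end{proof}

\section{Connecting the cones}

Set
\[
t_k=-k^4,\qquad r_k=e^{t_k},\qquad
J_k=[t_k-k,\,t_k+k]\ \subset\ I_k=[t_k-2k,\,t_k+6k^2].
\]
We use only indices $k\geqs k_0$, where $k_0\geqs2D+1$ is a large constant depending on $\chi$ and $D$. Since $t_k-t_{k+1}\geqs4k^3$, the intervals $I_k$ are disjoint. All congruences below are modulo $N+1$. For $1\leqs j\leqs N$, define
\begin{equation}\label{eq-f}
f_j(r)=r\exp\Big(-D+\sum_{k\equiv j}v_k(t-t_k)+\sum_{k\not\equiv j}w_k(t-t_k)\Big).
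\end{equation}
So on $J_k$ the factor with $j\equiv k$ is opened and the others are frozen. If $k\equiv0$, all $N$ factors are frozen.

At most one term of the sums is nonzero at any $t$. Hence the properties of $v_k$ and $w_k$ give the following facts about $f_j$ and its exponent $p_j$.
\begin{enumerate}
\item[(a)] Outside $\bigcup I_k$ we have $p_j=1$. On $I_k$ we have $0\leqs p_j\leqs1+O(k^{-1})$ and $\dot p_j=O(k^{-1})$. In particular, for $k_0$ large, $0\leqs p_j\leqs2$ and $|\dot p_j|\leqs1$ everywhere.
\item[(b)] We have $f_j\leqs e^{-D}r$ unless $t\in J_k$ for some $k\equiv j$. On such a $J_k$,
\[
p_j=1+O(k^{-1}),\qquad f_j\leqs r\exp(-k^{-1/3}),
\]
and the last inequality is an equality for $|t-t_k|\leqs k/2$.
\item[(c)] On $J_k$ with $k\not\equiv j$, the function $f_j$ is the constant $r_ke^{-D-k\Phi(0)}\leqs r_ke^{-k}$.
\end{enumerate}
Thus $f_j$ is nondecreasing and $f_j\leqs r$. Setting $f_j(0)=0$, we obtain an admissible tuple $f=(0,f_1,\dots,f_N)$. Our limit space is
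\[
(X,d,x)=(Z_f,d_f,o).
\]

\begin{proposition}\label{prop-tangent}
For $1\leqs i\leqs N$, the cone $C(M_i,g_i)$ is a tangent cone of $X$ at $x$.
\end{proposition}

\begin{proof}
Let $k\to\infty$ with $k\equiv i$. The rescaled space $(X,r_k^{-1}d)$ is $Z_{\varphi^k}$, where $\varphi^k_0=0$ and $\varphi^k_j(r)=f_j(r_kr)/r_k$. For $e^{-k/2}\leqs r\leqs e^{k/2}$, properties (b) and (c) give
\[
\varphi^k_i(r)=r\exp(-k^{-1/3}),\qquad \varphi^k_j(r)\leqs e^{-k}\quad(j\neq i).
\]
For $r\leqs e^{-k/2}$, all $\varphi^k_j(r)$ are at most $e^{-k/2}$. So $\varphi^k_i\to r$ and $\varphi^k_j\to0$ for $j\neq i$, locally uniformly on $[0,\infty)$. Apply Lemma \ref{lem-gh}.
\end{proof}

\section{Proof of Theorems \ref{thm-weak} and \ref{thm-cones}}

It remains to approximate $X$ by smooth manifolds with $\Ric\geqs0$. Away from the origin, the exponent of the auxiliary sphere will be
\[
s(t)=\tfrac14(1+t^2)^{-1/12}.
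\]
Since $0<s\leqs\frac14$ and $|\dot s|\leqs s/12$, and since $|t|/k^4\to1$ uniformly on $I_k$, we have
\begin{equation}\label{eq-s}
Q(s)\geqs\tfrac12s\ \text{ everywhere},\qquad
\tfrac18k^{-2/3}\leqs s\leqs k^{-2/3}\ \text{ on }I_k,
\end{equation}
provided $k_0$ is large.

Let $K\geqs k_0$ with $K\equiv0$. Choose a smooth nondecreasing function $\theta(t)$ that equals $0$ for $t\leqs t_K$ and $1$ for $t\geqs t_K+1$. Define $F=F^K=(F_0,\dots,F_N)$ by
\begin{equation}\label{eq-F}
F_0(r)=r\exp\Big(-\int_{t_K}^{\log r}\theta\,(1-s)\,dt\Big),\qquad
F_j(r)=f_j\big(\max(r,r_K)\big)\quad(1\leqs j\leqs N).
\end{equation}
By (c), each $f_j$ is constant on $J_K$. So for $j\geqs1$ the function $F_j$ is smooth, and it is constant for $t\leqs t_K+K$. The function $F_0$ has exponent $p_0=1-\theta(1-s)\in[s,1]$, so $F$ is admissible. From $1-s\geqs\frac34$ we get
\begin{equation}\label{eq-F0}
F_0(r)\leqs r\min\big\{1,\ (er_K/r)^{3/4}\big\}.
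\end{equation}
For $r\leqs r_K$ we have $F_0=r$, so there $g_F$ is the product of a flat $3$-ball, in polar coordinates, with constant multiples of $g_1,\dots,g_N$. Therefore
\[
Y_K:=Z_{F}=(\R^3\times M_1\times\dots\times M_N,\ g_F)
\]
is a smooth complete Riemannian manifold.

\begin{proposition}\label{prop-ricci}
If $k_0$ is large enough in terms of $\chi$ and $D$, then every $Y_K$ has $\Ric\geqs0$.
\end{proposition}

\begin{proof}
By continuity we may assume $r>0$. We apply Lemma \ref{lem-ricci} with $\varphi=F$.

\smallskip
\emph{The region $t\leqs t_K+K$.} For $j\geqs1$ we have $p_j=0$, so $E_j>0$. Since $p_0\geqs s$ and $\dot\theta\geqs0$,
\[
Q(p_0)=p_0\,\theta(1-s)+\dot\theta(1-s)-\theta\dot s\geqs\theta\,Q(s)\geqs0 .
\]
Hence $E=2Q(p_0)\geqs0$. Also $E_0=(r/F_0)^2-p_0^2+Q(p_0)\geqs0$, because $F_0\leqs r$ and $0<p_0\leqs1$.

\smallskip
\emph{The region $t\geqs t_K+K$.} Here $p_0=s$, and $F_j=f_j$ for $j\geqs1$. Moreover $F_0\leqs e^{-D}r$, by \eqref{eq-F0} and $K\geqs2D+1$.

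First consider $E$. Outside $\bigcup I_k$ we have $E=2Q(s)>0$. On $I_k$, property (a) gives $Q(p_j)\geqs-O(k^{-1})$ for $j\geqs1$. So by \eqref{eq-s},
\[
E\geqs\tfrac18k^{-2/3}-O(k^{-1})>0 .
\]

Next consider $E_j$ at a point where $F_j\leqs e^{-D}r$; this always covers $j=0$. All exponents lie in $[0,2]$ and have derivative at most $1$ in absolute value. Thus $H\leqs2D$ and
\[
E_j\geqs e^{2D}-1-4D>0 .
\]

By (b), the only remaining case is that of $E_j$ with $j\geqs1$ and $t\in J_k$ for some $k\equiv j$. There $p_j=1+O(k^{-1})$ and $\dot p_j=O(k^{-1})$. By (c), $p_l=0$ for $l\notin\{0,j\}$, so $H=n_jp_j+2s=n_j+O(k^{-2/3})$. Using (b) and $n_j\geqs2$, we conclude that
\[
E_j\geqs(n_j-1)\exp(2k^{-1/3})+1-n_j-O(k^{-2/3})\geqs2k^{-1/3}-O(k^{-2/3})>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cones}]
Let $K\to\infty$ with $K\equiv0$. By \eqref{eq-F0} and \eqref{eq-F},
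\[
F_0^K(r)\leqs(er_K)^{3/4}r^{1/4},\qquad
|F^K_j-f_j|\leqs f_j(r_K)\leqs r_K\quad(1\leqs j\leqs N).
\]
So $F^K\to f$ locally uniformly, and Lemma \ref{lem-gh} gives $(Y_K,o)\to(X,d,x)$. The manifolds $Y_K$ have dimension $\sum_{j\geqs1}n_j+3$, and they have $\Ric\geqs0$ by Proposition \ref{prop-ricci}. The required tangent cones are provided by Proposition \ref{prop-tangent}. For a larger dimension $a$, multiply $Y_K$ by a flat torus of diameter $1/K$, which does not change the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
Apply Theorem \ref{thm-cones} to the unit spheres $M_1=\sphere^m$ and $M_2=\sphere^n$, with $a=m+n+3$. Their cones are $\R^{m+1}$ and $\R^{n+1}$. Finally, $X\setminus\{x\}$ is locally isometric to the smooth metric $dr^2+f_1^2g_1+f_2^2g_2$ of dimension $m+n+1$, which also proves Remark \ref{rem-dim}.
\end{proof}

\end{document}
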